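\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\newcommand{\tw}{{\rm tw}}
\newcommand{\delete}{\backslash}

\title{Excluded Minors for Matroid Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geelen, Gerards, Robertson, and Whittle showed that the matroids of branch-width at most $k$ have finitely many excluded minors. For the matroid tree-width of Hlin\v{e}n\'y and Whittle, the corresponding statement has been available only among matroids representable over a fixed finite field. We prove it for all matroids: every excluded minor for tree-width at most $k$ has at most $2^{O(k^4)}$ elements. The proof also gives a fixed-parameter algorithm that finds an optimal tree-decomposition of a matroid given by a rank oracle.
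\end{abstract}

\section{Introduction}

Inductive arguments about matroids often depend on finding an element whose removal leaves some measure of connectivity intact. Bixby's Lemma~\cite{bixby} does this for $3$-connectivity. For branch-width, Geelen, Gerards, Robertson, and Whittle~\cite{ggrw} proved that every matroid that is large relative to its branch-width has an element whose deletion or contraction preserves the branch-width. Thus the matroids of branch-width at most $k$ have finitely many excluded minors. In this paper, we ask whether the same is true of tree-width.

Following Hlin\v{e}n\'y and Whittle~\cite{hw}, a \emph{tree-decomposition} of a matroid $M$ with ground set $E$ is a tree $T$ together with a map from $E$ to $V(T)$. If $v\in V(T)$, and $F_1,\ldots,F_d$ are the sets of elements mapped to the components of $T-v$, then the \emph{width} of $v$ is
$$r(E-F_1)+\cdots+r(E-F_d)-(d-1)r(M).$$
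The \emph{tree-width} $\tw(M)$ is the least $k$ for which some tree-decomposition has all widths at most $k$. It does not increase under taking minors, and it extends the tree-width of graphs~\cite{hw}. For the matroid of a linear code, it is the least constraint complexity of a tree realisation of the code~\cite{kashyap}.

There are two obstacles to an answer. First, matroids of bounded branch-width, and hence of bounded tree-width, contain infinite antichains~\cite{ggw}, so finiteness does not follow from well-quasi-ordering. Second, the argument of~\cite{ggrw} glues decompositions of the two sides of a separation, using only the connectivity function $\lambda$. Tree-width is not determined by $\lambda$. For example, $U_{2,3}$ and $U_{1,3}$ have the same connectivity function and different tree-widths. Moreover, gluing can create a vertex that is too wide. Nevertheless, the answer is yes, and nearly all of the paper is spent on the following local statement.

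\begin{theorem}\label{main}
There is a function $f(k)=2^{O(k^4)}$ with the following property. Let $k\ge1$, let $M$ be a matroid, and let $W\subseteq E(M)$ with $\lambda_M(W)\le k+1$ and $|W|\ge f(k)$. Then at least one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item for some $e\in W$ and some $N\in\{M\delete e,M/e\}$, we have $\tw(N)\le k$ if and only if $\tw(M)\le k$; or
\item every minor $N$ of $M$ with $W\subseteq E(N)$ and $\lambda_N(W)=\lambda_M(W)$ has tree-width greater than $k$.
\end{enumerate}
\end{theorem}

The theorem has two consequences.

\begin{corollary}\label{excluded}
For all $k\ge1$, every excluded minor for the class of matroids of tree-width at most $k$ has at most $3f(k)$ elements. In particular, there are only finitely many such excluded minors.
\end{corollary}

\begin{corollary}\label{algorithm}
There is an algorithm that, given $k\ge 1$ and a rank oracle for an $n$-element matroid $M$, either finds a tree-decomposition of $M$ with all widths at most $k$ or reports that $\tw(M)>k$. It runs in time $2^{2^{O(k^4)}}n^{O(1)}$.
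\end{corollary}

Over a fixed finite field, the well-quasi-ordering theorem of Geelen, Gerards, and Whittle~\cite{ggw} implies that there are finitely many representable excluded minors, but gives no bound on their size. Together with~\cite{hlineny06}, it gives a non-uniform algorithm for represented matroids. Explicit bounds were obtained by Lagergren~\cite{lagergren} for the tree-width of graphs, and by Kant\'e, Kim, Kwon, and Oum~\cite{kkko} for the path-width of matroids over a finite field. These proofs count the ways in which the two sides of a separation can interact, and no such count is available for arbitrary matroids. For matroids given by an oracle, Oum and Seymour~\cite{os} tested branch-width in polynomial time for fixed $k$, and Korhonen and Oum~\cite{ko} recently gave a fixed-parameter algorithm, answering a question of Hlin\v{e}n\'y~\cite{hlineny05}. These algorithms determine tree-width only to within a factor of about two. We have not found in the literature an exact algorithm for tree-width in this model that is polynomial for every fixed $k$.

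Our argument resembles the method by which Drummond, Gershkoff, Jowett, Semple, and Singh~\cite{elastic} find elastic elements in $3$-connected matroids. They choose one side of a separation extremally, and uncross with it each separation certifying that an element on that side cannot be removed. Extremality then leaves only a few rigid configurations. We also choose an extremal set, but the certificate that we uncross with it is a whole tree of separations. The rigid configuration that remains is a long sequence of nested separations. Our extremal sets are a weighted form of the titanic sets of Robertson and Seymour~\cite{rs}, chosen much as in~\cite{ko}. The comparison of deletion with contraction follows~\cite{ggrw}. The use of many linked separations of equal order goes back to~\cite{lagergren} (see also~\cite{kkko}), and the idea of recording only the highest peak between them comes from the typical sequences of~\cite{bk}.

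The next section collects preliminaries. Section~\ref{sec:spare} reduces the search for a removable element to a search for what we call a spare set. Section~\ref{sec:imbalance} studies a monotone function that controls how a set is spread over a tree-decomposition, and Section~\ref{sec:runs} treats nested separations. Section~\ref{sec:proofs} contains the proofs of Theorem~\ref{main} and its corollaries. Undefined notation follows~\cite{oxley}.

\section{Preliminaries}

From now on, $k\ge 1$ is fixed and $M$ is a matroid with ground set $E$. Parts of a partition may be empty. A set $X$ lies \emph{between} $A$ and $B$ if $A\subseteq X\subseteq B$.

\subsection*{Connectivity}

The \emph{order} of $X\subseteq E$ is
$$\lambda(X)=r(X)+r(E-X)-r(M)=r(X)+r^*(X)-|X|.$$
The function $\lambda$ is non-negative, symmetric, submodular, and invariant under duality. For disjoint sets $X$ and $Y$, let $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$, and define $\sqcap^*$ in the same way from $r^*$. Both are non-decreasing in each argument, and
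\begin{equation}\label{sum}
\sqcap(X,Y)+\sqcap^*(X,Y)=\lambda(X)+\lambda(Y)-\lambda(X\cup Y).
\end{equation}
The first lemma is the Bixby--Coullard inequality (see~\cite{ggrw}).

\begin{lemma}\label{bc}
If $e\in E$ and $X,Y\subseteq E-\{e\}$, then
$$\lambda_{M\delete e}(X)+\lambda_{M/e}(Y)\ge\lambda(X\cap Y)+\lambda(X\cup Y\cup\{e\})-1.$$
\end{lemma}

The second describes our extremal choice. It is immediate on comparing $Y$ with $W$ and with $Y'$.

\begin{lemma}\label{extremal}
Let $\emptyset\ne Z\subseteq W\subseteq E$ and $b>1$. Choose $Y\subseteq W$ to maximise $|Y\cap Z|\,b^{-\lambda(Y)}$. Then $|Y\cap Z|\ge|Z|\,b^{\lambda(Y)-\lambda(W)}$, and every $Y'\subseteq W$ with $|Y'\cap Z|>|Y\cap Z|/b$ satisfies $\lambda(Y')\ge\lambda(Y)$.
\end{lemma}

\subsection*{Tripartitions}

The \emph{width} of a partition $(X_1,X_2,X_3)$ of $E$ is
$$\omega(X_1,X_2,X_3)=r^*(X_1)+r^*(X_2)+r^*(X_3)-r^*(M).$$
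It equals $\lambda(X_1)+\sqcap^*(X_2,X_3)$, and so is at least the order of each part. For disjoint $X$ and $Y$, we abbreviate $\omega(X,Y,E-(X\cup Y))$ to $\omega(X,Y)$. Thus $\omega(X,\emptyset)=\lambda(X)$.

The next lemma is a case of the submodularity of partition functions in~\cite{amnt}. We call an application of it \emph{moving $Y$ into} the part $X_1$.

\begin{lemma}\label{move}
For every partition $(X_1,X_2,X_3)$ of $E$ and every $Y\subseteq E$,
$$\omega(X_1\cup Y,X_2-Y,X_3-Y)\le\omega(X_1,X_2,X_3)+\lambda(Y)-\lambda(X_1\cap Y).$$
\end{lemma}

\begin{proof}
Add the submodular inequalities for $r^*$ on the pairs $(X_1,Y)$, $(X_2,E-Y)$, and $(X_3,X_2\cup(E-Y))$.
\end{proof}

\begin{lemma}\label{minor}
Let $N\in\{M\delete e,M/e\}$, and let $F_1$ and $F_2$ be disjoint subsets of a set $F\subseteq E-\{e\}$. Then $\omega_N(F_1,F_2)\le\omega_M(F_1,F_2)$, with equality if $\lambda_N(F)=\lambda_M(F)$.
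\end{lemma}

\begin{proof}
Put $G=E-(F_1\cup F_2)$. If $N=M/e$, then $\omega_M(F_1,F_2)-\omega_N(F_1,F_2)$ equals
$$\bigl(r^*(G)-r^*(G-\{e\})\bigr)-\bigl(r^*(E)-r^*(E-\{e\})\bigr),$$
which is non-negative and does not decrease as $F_1\cup F_2$ grows. If $N=M\delete e$, then the difference is $\sqcap^*(F_1,\{e\})+\sqcap^*(F_2,\{e\})$. In both cases, the difference for the pair $(F,\emptyset)$ is $\lambda_M(F)-\lambda_N(F)$, and the lemma follows.
\end{proof}

\subsection*{Decompositions}

A \emph{labelled tree} is a tree with all degrees $1$ or $3$ whose leaves are labelled by the parts of a partition of $E$. Deleting an edge leaves two components, and the union of the labels in either is a \emph{branch}. We regard a branch as coming with its component. The \emph{width} of a non-leaf vertex is the width of the partition formed by its three branches. A \emph{decomposition} is a labelled tree in which every label has at most one element and every non-leaf vertex has width at most $k$. We use the standard fact that, for every $Z\subseteq E$ with $|Z|\ge2$, a decomposition has an edge each of whose two branches contains at least $|Z|/3$ elements of $Z$.

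A set $F\subseteq E$ is \emph{branched} if $|F|\le1$, or $F$ is the disjoint union of two non-empty branched sets $F_1$ and $F_2$ with $\omega(F_1,F_2)\le k$. Branched sets have order at most $k$, and every branch of a decomposition is branched. By Lemma~\ref{minor}, if $N$ is a minor of $M$ with $W\subseteq E(N)$ and $\lambda_N(W)=\lambda_M(W)$, then $M$ and $N$ have the same branched subsets of $W$.

\begin{lemma}\label{equiv}
The following are equivalent: $\tw(M)\le k$; the matroid $M$ has a decomposition; $E$ is branched; $E$ is the disjoint union of two branched sets.
\end{lemma}

\begin{proof}
The last three are equivalent by the definitions. If $B$ is the set mapped to a vertex of a tree-decomposition, then the width of that vertex equals $|B|+\sum_ir^*(F_i)-r^*(M)$. So a decomposition is a tree-decomposition with all widths at most $k$, its leaves having width at most $1$. Conversely, take a tree-decomposition with all widths at most $k$. Move every element to a new leaf, split vertices of degree greater than three, and suppress vertices of degree two. As $r^*$ is subadditive and $r^*(\{e\})\le1$, no width exceeds $k$.
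\end{proof}

\section{Spare Sets}\label{sec:spare}

Let $P\subseteq E$. A \emph{$P$-decomposition} is a labelled tree with a distinguished leaf labelled $P$, adjacent to a non-leaf vertex called \emph{exempt}, such that every other label has at most one element and every other non-leaf vertex has width at most $k$. One exists if and only if $E-P$ is the disjoint union of two branched sets. Every branch of a $P$-decomposition other than $P$ and $E-P$ has order at most $k$.

We say that $Y$ \emph{can be cleared from} $F$ if every set between $Y-F$ and $Y$ has order at least $\lambda(Y)$. In this case, $Y$ can also be cleared from every subset of $F$.

\begin{lemma}\label{clear}
Suppose that $Y$ can be cleared from $F$. Then $F-Y$ is branched if either
\begin{enumerate}[{\rm (i)}]
\item $F$ is branched; or
\item $F$ is a branch of a $P$-decomposition, $P\subseteq Y$, and $F\cup P\ne E$.
\end{enumerate}
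\end{lemma}

\begin{proof}
For (i), we may assume that $F$ is the disjoint union of smaller branched sets $F_1$ and $F_2$ with $\omega(F_1,F_2)\le k$. By induction, $F_1-Y$ and $F_2-Y$ are branched. Moving $Y$ into the part $E-F$ gives $\omega(F_1-Y,F_2-Y)\le k$, so $F-Y$ is branched.

For (ii), use the same induction on the component of $F$. There are two new cases. At the leaf $P$, the set $F-Y$ is empty. At the exempt vertex, as $F\cup P\ne E$, one of $F_1$ and $F_2$ is $P$, and so $F-Y$ equals $F_1-Y$ or $F_2-Y$.
\end{proof}

A set $U\subseteq E$ is \emph{spare} if $|U|\ge8^{\lambda(U)+1}$, and $E$ is branched whenever $M$ has a $P$-decomposition for some $P\subseteq U$.

\begin{lemma}\label{remove}
If $U$ is spare, then there are $e\in U$ and $N\in\{M\delete e,M/e\}$ such that $\tw(N)\le k$ if and only if $\tw(M)\le k$.
\end{lemma}

\begin{proof}
Let $P$ be given by Lemma~\ref{extremal} with $Z=W=U$ and $b=8$. Put $s=\lambda(P)$ and $u=|P|/8$. Then $u\ge1$, and every subset of $P$ with more than $u$ elements has order at least $s$. Let $e\in P$.

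\begin{sublemma}\label{persist}
For some $N\in\{M\delete e,M/e\}$, every subset of $P-\{e\}$ with more than $2u$ elements has order at least $s$ in $N$.
\end{sublemma}

Suppose that $X$ and $Y$ are counterexamples for $M\delete e$ and $M/e$, respectively. By Lemma~\ref{bc}, $\lambda(X\cap Y)+\lambda(X\cup Y\cup\{e\})\le2s-1$. The second term is at least $s$, so $|X\cap Y|\le u$. Hence $X-Y$ and $Y-X$ each have more than $u$ elements. But Lemma~\ref{bc}, applied to $X$ and $E-(Y\cup\{e\})$, gives $\lambda(X-Y)+\lambda(Y-X)\le2s-1$. This contradiction proves (\ref{persist}).

Take this $N$. By (\ref{persist}) and Lemma~\ref{minor}, $\lambda_N(E-P)=\lambda_N(P-\{e\})=s$. Suppose that $N$ has a decomposition. Some edge has branches $X$ and $X'$ each containing at least $(8u-1)/3>2u$ elements of $P-\{e\}$. So, in $N$, the set $P-\{e\}$ can be cleared from both. By Lemma~\ref{clear}, $X-P$ and $X'-P$ are branched in $N$, and therefore in $M$. Thus $M$ has a $P$-decomposition and, as $U$ is spare, $\tw(M)\le k$. The converse holds as $N$ is a minor of $M$.
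\end{proof}

\section{Imbalance}\label{sec:imbalance}

For $A\subseteq W\subseteq E$, the \emph{imbalance} of $A$ in $W$ is
$$\varphi_W(A)=\lambda(A)-\lambda(W-A).$$
The next two lemmas show what happens when the imbalance grows slowly.

\begin{lemma}\label{flat}
The function $\varphi_W$ is non-decreasing, from $-\lambda(W)$ to $\lambda(W)$. Moreover, if $D$ is branched, $A\subseteq W-D$, and $\varphi_W(A\cup(D\cap W))=\varphi_W(A)$, then $D\cap W$ is branched.
\end{lemma}

\begin{proof}
Let $A$ and $Q$ be disjoint subsets of $W$. For $S\subseteq E-W$, put $g(S)=\lambda(A\cup Q\cup S)-\lambda(A\cup S)$. By submodularity, $g$ is non-increasing, and by symmetry,
$$\varphi_W(A\cup Q)-\varphi_W(A)=g(\emptyset)-g(E-W).$$
This proves the first assertion.

For the second, take $Q=D\cap W$, so that $g$ is constant. Choose $S\subseteq E-W$ to minimise $\lambda(A\cup S)$. Then $S$ also minimises $\lambda(A\cup Q\cup S)$. By the first minimality, $A\cup S$ can be cleared from $D$, so $D-S$ is branched. By the second, $E-(A\cup Q\cup S)$ can be cleared from $D-S$. What remains is $Q$, which is therefore branched.
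\end{proof}

\begin{lemma}\label{attach}
Let $(X_1,X_2,X_3)$ be a partition of $E$ of width at most $k$. Let $Y\subseteq E$ and $Y_i=X_i\cap Y$, and suppose that $\lambda(Y_2)\ge\lambda(Y)$. If $\omega(X_1-Y,Y)>k$ and $\omega(X_3-Y,Y)>k$, then $\varphi_Y(Y_1\cup Y_2)\ge\varphi_Y(Y_1)+2$.
\end{lemma}

\begin{proof}
By submodularity,
\begin{align*}
r^*(X_1-Y)&\le r^*(X_1)+r^*(E-Y)-r^*(E-(Y_2\cup Y_3)),\\
r^*((X_2\cup X_3)-Y)&\le r^*(X_2\cup X_3)+r^*(E-Y)-r^*(E-Y_1).
\end{align*}
Add these inequalities, add $r^*(Y)-r^*(M)$ to both sides, and use the identity $r^*(E-A)=r^*(M)+r(A)-|A|$. We obtain
$$\omega(X_1-Y,Y)\le\lambda(X_1)+\lambda(Y)-\sqcap(Y_1,Y_2\cup Y_3).$$
Since $\lambda(X_1)\le k-\sqcap^*(X_2,X_3)$, it follows that
$$1\le\lambda(Y)-\sqcap(Y_1,Y_2)-\sqcap^*(Y_2,Y_3).$$
The same holds with the subscripts $1$ and $3$ interchanged. Adding the two and applying~(\ref{sum}) gives
$$2\le2\lambda(Y)-2\lambda(Y_2)+\lambda(Y_1\cup Y_2)-\lambda(Y_1)+\lambda(Y_2\cup Y_3)-\lambda(Y_3).$$
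The last four terms sum to $\varphi_Y(Y_1\cup Y_2)-\varphi_Y(Y_1)$.
\end{proof}

\section{Runs}\label{sec:runs}

A \emph{run} from $A$ to $B$ is a sequence $A=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_\ell=B$ in which each $X_j-X_{j-1}$ is branched. Its \emph{length} is $\ell$, its \emph{width} is the maximum of $\omega(X_{j-1},X_j-X_{j-1})$, and its \emph{floor} is the least order of a set between $A$ and $B$. A set $W$ \emph{contains} the run if $B\subseteq W$. When we construct a run, repeated sets are discarded. If $A$ is branched and the width is at most $k$, then $B$ is branched.

\begin{lemma}\label{restrict}
Suppose that a run from $A$ to $B$ has floor $t$, and that $A\subseteq A'\subsetneq B'\subseteq B$ with $\lambda(A')=\lambda(B')=t$. Then there is a run from $A'$ to $B'$ of no greater width.
\end{lemma}

\begin{proof}
Let $D=X_j-X_{j-1}$. As $X_{j-1}\cap A'$ lies between $A$ and $B$, moving $A'$ into the first part of $(X_{j-1},D,E-X_j)$ does not increase the width. Every set between $A'-D$ and $A'$ also lies between $A$ and $B$, so $D-A'$ is branched by Lemma~\ref{clear}. Thus the sets $X_j\cup A'$ form a run from $A'$ to $B$ of no greater width. Now apply the same argument to complements, moving $E-B'$ into the third part.
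\end{proof}

We next fix our constants. Put
$$w=2k+1,\qquad p=128^{3w+1},\qquad m=(2p^{w+1}+1)^{w+1},$$
$$c=2^{k+3}(2k+3)m,\qquad f(k)=c^{k+4}.$$
Then $m=2^{O(k^3)}$ and $f(k)=2^{O(k^4)}$. A run is \emph{long} if it has width at most $w$ and length at least $m$.

\begin{lemma}\label{chain}
If $W$ contains a long run, then there are integers $t\le w$ and $H$, and sets $A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_\ell\subseteq W$ of order $t$, such that
\begin{enumerate}[{\rm (i)}]
\item every set between $A_0$ and $A_\ell$ has order at least $t$;
\item for all $i$, every set strictly between $A_{i-1}$ and $A_i$ has order greater than $t$; and
\item the least width of a run from $A_{i-1}$ to $A_i$ is at most $t+H$ for all $i$, and equals $t+H$ for at least $p$ values of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=2p^{w+1}+1$. Choose the largest $t\le w+1$ for which the long run has a subrun of length $q^{w+1-t}$ and floor at least $t$. The value $0$ qualifies, and $t\le w$ since a floor is at most the width. Divide this subrun into $q$ subruns of equal length. By the choice of $t$, each has floor exactly $t$. Choosing a set of order $t$ between the ends of the first, third, fifth, and so on, gives $p^{w+1}+1$ distinct nested sets. Refine them to a maximal chain of sets of order $t$ with the same ends. This chain satisfies (i) and (ii).

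By Lemma~\ref{restrict}, the least width of a run between consecutive members is $t+h_i$ for some $h_i\in\{0,1,\ldots,w\}$. Suppose that, in a sequence with values in $\{0,1,\ldots,h\}$, no interval attains its maximum $p$ times. Cutting at the entries equal to $h$ and using induction shows that the sequence has fewer than $p^{h+1}$ terms. Hence some interval of $(h_i)$ attains its maximum $H$ at least $p$ times. Restrict the chain to this interval.
\end{proof}

In the absence of long runs, a large set must be spread over many branches of a tree.

\begin{lemma}\label{descent}
Suppose that $\lambda(W)\le k+1$ and that $W$ contains no long run. Then every $P$-decomposition has branches $F_0\supseteq F_1\supseteq\cdots\supseteq F_\ell$ such that, with $D_j=F_{j-1}-F_j$,
\begin{enumerate}[{\rm (i)}]
\item $F_j$, $D_j$, and $E-F_{j-1}$ are the branches at a vertex of width at most $k$, and $|D_j\cap W|\le|F_j\cap W|$;
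\item all but at most $2k+2$ of the sets $D_j\cap W$ are branched; and
\item if $z\ge1$ and exactly $q$ of the sets $D_j\cap W$ have more than $z$ elements, then $|W-P|\le2^{q+1}(2k+3)mz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start at the exempt vertex and walk away from the leaf $P$ until reaching a leaf, always entering a branch with as many elements of $W$ as possible. Let $F_0,\ldots,F_\ell$ be the branches entered. Then (i) holds, each $D_j$ is branched, $|F_0\cap W|\ge|W-P|/2$, and $|F_\ell|\le1$.

Call $j$ \emph{critical} if $\varphi_W(F_{j-1}\cap W)>\varphi_W(F_j\cap W)$. By Lemma~\ref{flat}, at most $2k+2$ indices are critical, and $D_j\cap W$ is branched for every other $j$. This proves (ii).

Moving $E-W$ into the part $E-F_{j-1}$ shows that $\omega(F_j\cap W,D_j\cap W)\le k+\lambda(W)\le w$. So each of the at most $2k+3$ maximal intervals of non-critical indices gives, read backwards, a run in $W$ of width at most $w$. As none of these is long, fewer than $(2k+3)m$ of the sets $D_j\cap W$ are non-empty. Passing from $F_j$ to $F_{j-1}$ at most doubles the number of elements of $W$ and, for all but $q$ indices, adds at most $z$ of them. Hence $|F_0\cap W|\le2^q(2k+3)mz$, and (iii) follows.
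\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollaries~\ref{excluded} and~\ref{algorithm}}\label{sec:proofs}

We find a spare set in two situations. Lemma~\ref{key1} deals with a set containing a long run, and Lemma~\ref{key2} with a large branched set containing none.

\begin{lemma}\label{key1}
If $W$ contains a long run, then $W$ has a spare subset.
\end{lemma}

\begin{proof}
Take $t$, $H$, and $A_0,\ldots,A_\ell$ from Lemma~\ref{chain}. Call the sets $A_i-A_{i-1}$ \emph{blocks}, ordered from left to right by $i$. Fix $p$ blocks for which equality holds in Lemma~\ref{chain}(iii), and call them \emph{special}. Let $Z$ consist of one element from each special block. A set \emph{splits} a block if it meets the block without containing it.

\begin{sublemma}\label{mono}
For all $X\subseteq E$ and all $i$, we have $\lambda(X\cap A_{i-1})\le\lambda(X\cap A_i)$ and $\lambda(X-A_i)\le\lambda(X-A_{i-1})$. Both are strict if $X$ splits $A_i-A_{i-1}$. In particular, $X$ splits at most $\lambda(X)+t$ blocks.
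\end{sublemma}

Let $Q=A_i-A_{i-1}$. By submodularity and symmetry,
\begin{align*}
\lambda(X\cap A_i)+t&\ge\lambda(X\cap A_{i-1})+\lambda(A_{i-1}\cup(Q\cap X)),\\
\lambda(X-A_{i-1})+t&\ge\lambda(X-A_i)+\lambda(A_{i-1}\cup(Q-X)).
\end{align*}
The last term in each line is at least $t$, and exceeds $t$ if $X$ splits $Q$. Since $\lambda(X\cap A_\ell)\le\lambda(X)+t$, this proves (\ref{mono}).

The set $A_\ell-A_0$ has order at most $2w$. Choose a subset $Y$ of it by Lemma~\ref{extremal}, using $Z$ and $b=128$. Put $s=\lambda(Y)$ and $\mu=|Y\cap Z|/128$. Then $\mu\ge128^{s+w}$. Call a subset of $Y$ \emph{heavy} if it has more than $\mu$ elements of $Z$. Heavy sets have order at least $s$. By (\ref{mono}), all the sets $Y\cap A_i$ and $Y-A_i$ have order at most $s$, so those that are heavy have order exactly $s$.

If $Y$ splits $A_i-A_{i-1}$, then, by (\ref{mono}), both $Y\cap A_{i-1}$ and $Y-A_i$ have order less than $s$. Neither is heavy, so $128\mu\le2\mu+1$, which is false. Thus $Y$ is a union of blocks.

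\begin{sublemma}\label{sweep}
Let $L=Y\cap A_i$, where $L$ and $Y-L$ are heavy, and let $S\subseteq E-Y$. Then there is a run from $S$ to $S\cup Y$ of width at most $\lambda(S\cup L)+H$.
\end{sublemma}

For each block $A_j-A_{j-1}$ contained in $Y$, take a run from $A_{j-1}$ to $A_j$ of width at most $t+H$. Let $(X,D,X')$ be the partition of $E$ at one step of this run, and put $V=X\cap Y$ and $V'=X'\cap Y$. The sets $X-Y$ and $E-(X'-Y)$ lie between $A_0$ and $A_\ell$, and so have order at least $t$. Moving $E-Y$ into $X'$, or into $X$, therefore gives
$$\omega(V,D)\le s+H\qquad\text{and}\qquad\omega(V',D)\le s+H.$$
If $j>i$, then $L\subseteq V$, and we move $S\cup L$ into the part $V$ of the first of these partitions. If $j\le i$, then $Y-L\subseteq V'$, and we move $E-(S\cup L)$ into the part $V'$ of the second. As $\lambda(L)=\lambda(Y-L)=s$, in both cases we obtain $\omega(S\cup V,D)\le\lambda(S\cup L)+H$. Taking all the steps from left to right proves (\ref{sweep}).

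Let $U$ be a set of the form $Y\cap A_i$ with exactly $\lfloor\mu\rfloor$ elements of $Z$. Then $\lambda(U)\le s$ and $|U|\ge8^{s+1}$. To show that $U$ is spare, let $P\subseteq U$ and let $T$ be a $P$-decomposition. Put $Z'=(Y\cap Z)-U$. Then $127\mu\le|Z'|\le128\mu$, and no label of $T$ has more than one element of $Z'$.

\begin{sublemma}\label{between}
There are a special block $Q\subseteq Y-U$ and branches $F$ and $F'$ of $T$, with disjoint components and both avoiding $Q$, such that $F$ has more than $\mu$ elements of $Z'$ to the left of $Q$, and $F'$ has more than $\mu$ to the right.
\end{sublemma}

Call a branch \emph{big} if it has at least $3\mu$ elements of $Z'$. By (\ref{mono}), a branch other than $P$ and $E-P$ splits at most $k+t\le\mu-3$ blocks. Let $G$ be a big branch with a minimal component, and let $G'$ be a big branch with a minimal component among those disjoint from that of $G$. Each has fewer than $6\mu$ elements of $Z'$. The path joining them gives branches $G=G_0\subseteq G_1\subseteq\cdots\subseteq G_d=E-G'$, where each $G_j-G_{j-1}$ is a branch hanging from the path.

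First suppose that a hanging branch is big. Then we have three disjoint big branches, each containing at least $2\mu+3$ whole blocks that meet $Z'$. For each branch, select a median one of these blocks, so that more than $\mu$ of them lie on either side. Let $Q$ be the middle of the three selected blocks, and let $F$ and $F'$ be the branches supplying the left and right ones. These are as required.

Now suppose that no hanging branch is big. Choose $0=j_0<\cdots<j_g=d$ so that each set $G_{j_i}-G_{j_{i-1}}$ has fewer than $35\mu$ elements of $Z'$, and each except the last has at least $32\mu$. Then $g\le4$. Discard the elements of $Z'$ that lie in $G\cup G'$, those whose blocks are split by some $G_{j_i}$, the leftmost $\lceil38\mu\rceil$, and the rightmost $\lceil38\mu\rceil$. This discards at most $12\mu+5\mu+76\mu+2<127\mu$ elements. Let $Q$ be the block of a remaining element. Then $Q\subseteq G_{j_i}-G_{j_{i-1}}$ for some $i$.

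The branches $G_{j_{i-1}}$ and $E-G_{j_i}$ are big, and together they have more than $3\mu$ elements of $Z'$ on each side of $Q$. Count the elements of $Z'$ in a $2\times2$ table, by branch and by side of $Q$. Every row and every column has an entry greater than $\mu$, so one of the two diagonals consists of such entries. This proves (\ref{between}).

Write $Q=A_i-A_{i-1}$, and put $L=Y\cap A_{i-1}$ and $R=Y-A_i$. Then $P\subseteq L$, and the sets $F\cap L$ and $F'\cap R$ are heavy. So $L$, $R$, $L\cup Q$, and $Q\cup R$ all have order $s$. The path of $T$ from $F$ to $F'$ gives branches $F=X_0\subseteq X_1\subseteq\cdots\subseteq X_n=E-F'$ and hanging branches $D_j=X_j-X_{j-1}$. Put $S_j=X_j-Y$.

\begin{sublemma}\label{cheap}
For some $j$, we have $\lambda(S_j\cup L)\le k-H$.
\end{sublemma}

Suppose not. We show that the sets $A_{i-1}\cup(X_j\cap Q)$ form a run from $A_{i-1}$ to $A_i$ of width less than $t+H$. This contradicts the fact that $Q$ is special.

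Fix $j$ with $D_j\cap Q\ne\emptyset$. As $D_j$ avoids $F$ and $F'$, both $L$ and $R$ can be cleared from it. By the two parts of Lemma~\ref{clear} in turn, $D_j-(L\cup R)$ is branched. Since $\varphi_Y(L)=\varphi_Y(L\cup Q)=0$, Lemma~\ref{flat} shows that $D_j\cap Q$ is branched.

None of $D_j$, $F$, and $F'$ is $P$, so the $j$th vertex of the path is not exempt. Hence $(X_{j-1},D_j,E-X_j)$ has width at most $k$. Move $L$ into the first part, and then $R$ into the third. Neither move increases the width, since $F\cap L$ and $F'\cap R$ are heavy.

Next move $E-(Q\cup R)$ into the first part. This set has order $s$ and meets that part in $S_{j-1}\cup L$. So the width is now at most $k+s-\lambda(S_{j-1}\cup L)$, which is less than $s+H$.

Finally, move $E-A_i$ into the third part. This set has order $t$ and meets that part in $R$, which has order $s$. We conclude that
$$\omega\bigl(A_{i-1}\cup(X_{j-1}\cap Q),\,D_j\cap Q\bigr)<t+H.$$
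Thus (\ref{cheap}) holds.

Take $j$ as in (\ref{cheap}). Both $X_j\cap Y$ and $Y-X_j$ are heavy, so $Y$ can be cleared from $X_j$ and from $E-X_j$. By Lemma~\ref{clear}(ii), $S_j$ and $E-(S_j\cup Y)$ are branched. By (\ref{sweep}), there is a run of width at most $k$ from $S_j$ to $S_j\cup Y$, so $S_j\cup Y$ is branched. Hence $E$ is branched, and $U$ is spare.
\end{proof}

\begin{lemma}\label{key2}
Let $F$ be a branched set with $|F|\ge c^{k+2}$. If $F$ contains no long run, then $F$ has a spare subset.
\end{lemma}

\begin{proof}
Let $Y$ be given by Lemma~\ref{extremal} with $Z=W=F$ and $b=c$. Put $s=\lambda(Y)$ and $\mu=|Y|/c$. Then $\mu\ge c$, and every subset of $F$ with more than $\mu$ elements has order at least $s$. In particular, $s\le k$ and $E-Y$ can be cleared from $F$. So $Y$ is branched.

By repeatedly passing to the larger of two branched parts, we find a branched set $U\subseteq Y$ with $8^{k+1}\le|U|<2\cdot8^{k+1}$. Note that $\lambda(U)\le k$ and $|U|\le\mu$. Suppose that $U$ is not spare. Then $E$ is not branched, but $M$ has a $P$-decomposition for some $P\subseteq U$.

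\begin{sublemma}\label{costly}
If $X$ is a branch such that $X\cap Y$ and $Y-X$ each have more than $\mu$ elements, then $\omega(X-Y,Y)>k$.
\end{sublemma}

By Lemma~\ref{clear}(ii), $X-Y$ and $E-(X\cup Y)$ are branched. If $\omega(X-Y,Y)\le k$, then $X\cup Y$ is branched, and so is $E$. This proves (\ref{costly}).

Apply Lemma~\ref{descent} to $Y$, and call $j$ a \emph{fork} if $|D_j\cap Y|>\mu$. If $j$ is a fork other than the first, then each part of $(F_j,D_j,E-F_{j-1})$ has more than $\mu$ elements of $Y$. By (\ref{costly}) and Lemma~\ref{attach},
$$\varphi_Y(F_{j-1}\cap Y)\ge\varphi_Y(F_j\cap Y)+2.$$
As $\varphi_Y$ is monotone and takes values between $-s$ and $s$, there are at most $s+1\le k+1$ forks. Lemma~\ref{descent}(iii) with $z=\mu$ now gives
$$c\mu=|Y|\le\mu+2^{k+2}(2k+3)m\mu<c\mu,$$
a contradiction.
\end{proof}

The theorem follows from these two lemmas and one more application of Lemma~\ref{descent}.

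\begin{proof}[Proof of Theorem~\ref{main}]
If $W$ contains a long run, or has a branched subset with at least $c^{k+2}$ elements, then (i) holds by Lemmas~\ref{key1}, \ref{key2}, and~\ref{remove}. Assume that neither is the case. We show that (ii) holds.

Suppose that $N$ is a minor of $M$ with $W\subseteq E(N)$, $\lambda_N(W)=\lambda_M(W)$, and $\tw(N)\le k$. By Lemma~\ref{minor}, our assumption on $W$ also holds in $N$. Apply Lemma~\ref{descent} to an $\emptyset$-decomposition of $N$, with $z=c^{k+2}$. By part (ii) of that lemma, $q\le2k+2$. Hence $|W|\le2^{2k+3}(2k+3)mc^{k+2}<f(k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{excluded}]
Suppose that $M$ is an excluded minor with $|E|>3f(k)$. A decomposition of a single-element deletion of $M$ has a branch $W_0$ such that $W_0$ and its complement each have at least $f(k)$ elements. Then $\lambda_M(W_0)\le k+1$. Choose a maximal $W\supseteq W_0$ with $\lambda(W)+|W-W_0|\le k+1$.

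There is an element $e\in E-W$ and, by maximality, $\lambda(W\cup\{e\})\ge\lambda(W)$. By Lemma~\ref{bc} with $X=Y=W$, some $N\in\{M\delete e,M/e\}$ satisfies $\lambda_N(W)=\lambda_M(W)$. Every proper minor of $M$ has tree-width at most $k$, while $M$ does not. So both outcomes of Theorem~\ref{main} fail, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{algorithm}]
If $n\le3f(k)$, search exhaustively. Otherwise, use the algorithm of Korhonen and Oum~\cite{ko}. In time $2^{O(k^2)}n^{O(1)}$, it finds a branch-decomposition of $M$ whose displayed sets all have order at most $k$, or reports that none exists. In the latter case, $\tw(M)>k$ by Lemma~\ref{equiv}. In the former, a minimal displayed set $W$ with at least $f(k)$ elements has $|W|<2f(k)$ and $\lambda(W)\le k$.

Search $W$ for a long run and for a branched subset with at least $c^{k+2}$ elements. If there is neither, then $\tw(M)>k$ by the proof of Theorem~\ref{main}. Otherwise, construct $Y$ and $U$ as in Lemma~\ref{key1} or Lemma~\ref{key2}, and then $P$, $e$, and $N$ as in Lemma~\ref{remove}. Each choice involves only subsets of $W$ and their widths and orders in $M$, $M\delete e$, and $M/e$. So all of this takes $|W|^{O(|W|)}n^{O(1)}$ time. Now recurse on $N$. If $\tw(N)>k$, then $\tw(M)>k$.

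Suppose that the recursion returns a decomposition of $N$. The proof of Lemma~\ref{remove} turns it into a $P$-decomposition of $M$, by erasing the elements of $P$ from the labels and attaching a leaf $P$ to a suitable edge. The proofs of Lemmas~\ref{clear}, \ref{key1}, and~\ref{key2} show that a decomposition of $M$ is obtained from this by erasing the elements of $Y$ and replacing one edge by a path, from which hang trees on the parts of an ordered partition of $Y$. There are $|W|^{O(|W|)}n$ such candidates, and we test them all. Leaves with empty labels are pruned at each stage. As the recursion has depth at most $n$, the running time is as stated.
\end{proof}

\end{document}
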